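# Periodic oscillations of the dissipative Ising model in every dimension and in infinite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spins of the nearest-neighbour Ising model with dissipation converge, as the temperature tends to zero, to a deterministic periodic square wave, and we compute its period. This holds in every dimension, on tori whose volume is at least exponential in the inverse temperature $\beta$, and on $\mathbb Z^d$. Cerf, Dai Pra, Formentin and Tovazzi proved rhythmic behaviour in dimension one, for volumes $e^{c\beta}$ with $c<1$. They left open the regime of many droplets and the two-dimensional case.

## 1. The model and the result

Fix $d\ge1$ and $\alpha>0$. Let $V$ be the torus $(\mathbb Z/n\mathbb Z)^d$ or the lattice $\mathbb Z^d$. Each site carries a spin $\sigma_x=\pm1$ and a field $\lambda_x\in\mathbb R$. The spin flips at rate $e^{-\sigma_x\lambda_x}$, and
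$$d\lambda_x=-\alpha\lambda_x\,dt+\beta\sum_{y\sim x}d\sigma_y .$$
We let $\beta\to\infty$ with $\beta^{-1}\ln|V|\to c\in(0,\infty]$. The case $V=\mathbb Z^d$ is included, with $c=\infty$.

### Previous results

Periodic behaviour of the mean-field model was proved in [4]. For the nearest-neighbour model, the best result known to me is that of Cerf, Dai Pra, Formentin and Tovazzi [2]. It concerns $d=1$ and $c<1$, where the first flipped spin invades the whole ring before any other droplet appears. They show that the magnetization then reverses at intervals asymptotic to $\alpha^{-1}\ln((4-c)/c)$. They also obtain the fluctuations of these intervals and the profile of a reversal.

The authors of [2] expect periodicity to survive for $1\le c<2$, where several droplets merge, but leave this open. They describe the two-dimensional model as "far beyond our mathematical understanding".

### Main theorem

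Put $c_1=1$, $c_2=14/5$, and $c_d=4$ for $d\ge3$. Define
$$c_*=\min(c,c_d),\qquad a_*=\min\Big(c_*,\frac{c_*+2}{3}\Big),\qquad T_*=\frac1\alpha\ln\frac{4d-a_*}{a_*}.$$
Given $a_{\rm in}>a_*$, let $t_j=\alpha^{-1}\ln(a_{\rm in}/a_*)+(j-1)T_*$ for $j\ge1$, and set
$$u(t)=\begin{cases}-a_{\rm in}e^{-\alpha t},&0\le t<t_1,\\ (-1)^{j+1}(4d-a_*)e^{-\alpha(t-t_j)},&t_j\le t<t_{j+1},\end{cases}\qquad s(t)=\operatorname{sign}u(t).$$
From time $t_1$ on, $s$ is a square wave of period $2T_*$.

**Theorem 1.** *Let $d\ge1$ and $c\in(0,\infty]$. Start from $\sigma\equiv-1$ and deterministic fields with $\sup_x|\lambda_x(0)/\beta+a_{\rm in}|\to0$, where $a_{\rm in}>a_*$. For every compact $J\subset[0,\infty)\setminus\{t_1,t_2,\dots\}$ and every $\delta>0$,*
$$\sup_{x\in V}\ \mathbb P\Big(\exists t\in J:\ \sigma_x(t)\ne s(t)\ \text{ or }\ |\lambda_x(t)/\beta-u(t)|>\delta\Big)\longrightarrow0 .$$
*In particular, on a torus, $\mathbb E\sup_{t\in J}\big||V|^{-1}\sum_x\sigma_x(t)-s(t)\big|\to0$.*

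For $c\ge c_d$, and in particular on $\mathbb Z^d$, the period does not depend on the volume:

| dimension | $a_*$ | half-period $T_*$ |
|---|---|---|
| $d=1$ | $1$ | $\alpha^{-1}\ln3$ |
| $d=2$ | $8/5$ | $\alpha^{-1}\ln4$ |
| $d\ge3$ | $2$ | $\alpha^{-1}\ln(2d-1)$ |

The theorem is new for $d=1$ with $c\ge1$, and for every $c$ when $d\ge2$. As in [2], the limit is $\beta\to\infty$ over any fixed number of periods. We do not extend the fluctuation results of [2], and we do not treat $c=0$, where the period diverges.

### Outline and credit

Suppose all spins are $-$ and all fields equal $-\beta a$, with $0<a<2$. A pair of adjacent $+$ spins appears at rate about $e^{-\beta\Gamma(a)}$ per site. A large droplet grows at speed at least about $e^{\beta v(a)}$. Here
$$\Gamma(a)=\max(a,3a-2),\qquad v(a)=\min(d,3)+1-a .$$
Dissipation lowers $a$ until three conditions hold:

- the volume contains a nucleus, that is $\Gamma(a)\le c$;
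- growth can bridge the gaps between nuclei, that is $\Gamma(a)\le d\,v(a)$;
- small droplets can grow, that is $a\le2$.

This gives $a_*$. Writing $\ell=c_*/d$, one checks directly that
$$\Gamma(a_*)=c_*\le2a_*<4d-a_*,\qquad \ell\le v(a_*),\tag{1}$$
and that $\ell=v(a_*)$ when $d\le2$ and $c\ge c_d$. Also $a_*\le2$, with equality exactly when $d\ge3$ and $c\ge4$.

The balance between nucleation and growth is that of Dehghanpour and Schonmann [5] and of Cerf and Manzo [3]. Growth by layers goes back to Kesten and Schonmann [6], and the merging of boxes to Aizenman and Lebowitz [1]. We borrow these ideas but prove every estimate we use.

Two further difficulties arise here. First, the dynamics is not monotone: a spin that turns $+$ early makes its neighbours harder to flip later. Second, in large volumes some regions do lose the rhythm, and we must prevent them from disrupting later cycles.

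## 2. Setup and reduction to two propositions

Distances are in the sup norm. We write $B(x,r)$ for the lattice cube of radius $r$, and $A^{+r}=\bigcup_{x\in A}B(x,r)$. "Neighbour" and "adjacent" refer to the nearest-neighbour graph. Put $m=\lceil\beta\rceil$. Constants $C$ do not depend on $\beta$ or on sites, and $\beta$ is always large.

"Whp" means with probability tending to one. A probability is *negligible* if it is $o(e^{-C\beta})$ for every $C$. We use freely that a union of $e^{O(\beta)}$ uniformly negligible events is negligible.

### Barriers

Let $k_x$ be the number of $+$ neighbours of $x$. Define the *barrier* $a_x$ by $\lambda_x=\beta(2k_x-a_x)$. It is continuous in time and satisfies $\dot a_x=\alpha(2k_x-a_x)$. Hence, for $t'\le t$,
$$a_x(t)=a_x(t')e^{-\alpha(t-t')}+2\alpha\int_{t'}^te^{-\alpha(t-\zeta)}k_x(\zeta)\,d\zeta.\tag{2}$$
With $K=\max(4d,a_{\rm in}+1)$ we have $0\le a_x\le K$, $|\lambda_x|\le K\beta$ and $|\dot a_x|\le\alpha K$.

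The limiting barrier is $\bar a=4d\,\mathbf 1_{\{s=+1\}}-u$, which is also $\alpha K$-Lipschitz. Reversing all spins and fields is a symmetry of the dynamics. It replaces $a_x$ by $4d-a_x$.

### Marks

Give each site two independent unit-intensity Poisson processes on $[0,\infty)^2$, the *up-marks* and the *down-marks*. At an up-mark $(t,z)$, set $\sigma_x=+1$ if $z\le e^{\lambda_x(t-)}$. At a down-mark, set $\sigma_x=-1$ if $z\le e^{-\lambda_x(t-)}$.

A mark has *level $h$* if $z\le e^{\beta h}$. Thus marks of each type and of level $h$ arrive at rate $e^{\beta h}$, and a mark of level $h$ also has every higher level. We use two first-moment bounds.

**(P1)** Let $X$ be a random set such that $\{x\in X\}$ depends only on the marks in $B(x,2)$. If $\mathbb E|X\cap U|\le p$, then $\mathbb P(|X\cap U|\ge9^dj)\le p^j/j!$. Indeed, on this event $X\cap U$ contains $j$ points at mutual distance greater than $4$.

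**(P2)** Let $U_1,\dots,U_k$ be sets of at most $N$ sites each, and fix a time interval of length $\Delta$. The probability that it contains $k$ marks of level $h$, at strictly increasing times, with the $i$-th in $U_i$, is at most
$$(2Ne^{\beta h}\Delta)^k/k!\le(6Ne^{\beta h}\Delta/k)^k.$$

Two processes built from the same marks can pass a discrepancy only along a time-ordered chain of level-$K$ marks at adjacent sites. By (P2), the probability that such a chain of length $k$ ends next to $x$ by time $T$ is at most $C(CTe^{K\beta}/k)^k$. This constructs the process on $\mathbb Z^d$.

It also shows that, when $c=\infty$, the trajectory at any given site agrees whp on $[0,T]$ with its trajectory on a torus of side $\lceil e^{(K+1)\beta}\rceil$ centred at that site. That torus has the same $a_*$. **We therefore assume from now on that $c<\infty$.**

### Sparse sets

Put $L=\lfloor\min(n/10,e^{\beta\ell})\rfloor$, so that $L^d=e^{\beta c_*+o(\beta)}$.

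A random set $R$ is *rare* if $\{x\in R\}$ depends only on the marks in $B(x,2)$, and $\sup_x\mathbb P(x\in R)\le e^{-\beta(c_*+\gamma)}$ for some fixed $\gamma>0$. Finite unions of rare sets are rare. Union bounds and (P1) give:

- **(R1)** $\sup_x\mathbb P(x\in R^{+CL})\to0$ for every constant $C$.
- **(R2)** There is a constant $M\ge1$ such that whp every cube of radius $\beta L$ contains at most $M$ points of $R$.
- **(R3)** If $c\le c_d$, then $R$ is empty whp.

A *scale* is a length $D$ of the following form. If $a_*<2$, then $D=L$. If $a_*=2$, then $D=\lceil e^{\varepsilon\beta}\rceil$ for any fixed $\varepsilon$ with $0<\varepsilon<1/(40d^2(d+3))$.

A random set is *$D$-sparse* if it is whp contained in $R^{+CD}$, for some rare set $R$ and some constant $C$. The sets we need to control are
$$A_\delta(t)=\{x:\ \sigma_x(t)\ne s(t)\ \text{ or }\ |a_x(t)-\bar a(t)|>\delta\}.$$

**Proposition 2 (waiting).** *Fix $t'<t''$, $a>a_*$ and a scale $D$. Assume $a<2$ if $a_*<2$, and $d\varepsilon<a-2$ if $a_*=2$. Let $A$ be a $D$-sparse set such that every $x\notin A$ has $\sigma_x(t')=-1$ and $a_x\ge a$ on $[t',t'']$. Then there is a $D$-sparse set $\hat A\supset A$ such that whp every $x\notin\hat A$ satisfies:*

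1. *$\sigma_x(t'')=-1$;*
2. *$x$ is $+$ for a total time at most $1/\beta$ in $[t',t'']$;*
3. *$x$ is $-$ throughout $[t',t'']$, unless it has an up-mark of level $-a$ in that interval.*

**Proposition 3 (reversal).** *Let $t_*$ be one of the $t_j$ and let $D$ be a scale. The following holds for all sufficiently small $\eta>0$, with $\kappa=10\alpha K\eta$. If $A_\delta(t_*-\eta)$ is $D$-sparse for every $\delta>0$, then $A_\kappa(t_*+3\eta)$ is $D$-sparse.*

**Proof of Theorem 1.** Call $(0,t_1),(t_1,t_2),\dots$ the *phases*. We show by induction over the phases that $A_\delta(t'')$ is $D$-sparse for every $t''$ in a phase, every $\delta>0$ and every scale $D$. It suffices to treat small $\delta$ and, if $a_*=2$, small $\varepsilon$.

By symmetry assume $s(t'')=-1$. Then $\bar a(t'')>a_*$. Fix $a\in(a_*,\bar a(t''))$, with $a<2$ if $a_*<2$, and take $\delta<\bar a(t'')-a$.

There is a time $t'<t''$ in the closure of the phase at which $A_\delta(t')$ is $D$-sparse. In the first phase take $t'=0$, where this set is empty. In a later phase, Proposition 3 and the induction hypothesis provide $t'$ arbitrarily close to the start of the phase.

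By (2), every $x\notin A_\delta(t')$ has $a_x\ge\bar a-\delta\ge a$ on $[t',t'']$. Apply Proposition 2. By its second conclusion and (2), whp
$$|a_x-\bar a|\le\delta+4d\alpha/\beta\le2\delta\quad\text{on }[t',t''],\quad\text{for all }x\notin\hat A^{+1}.$$
Together with its first conclusion, this shows that $A_{2\delta}(t'')$ is $D$-sparse. The induction is complete.

By (R1), uniformly in $x$, whp $x\notin\hat A^{+1}$ and $B(x,1)$ has no up-mark of level $-a$ in $[t',t'']$. Then $x$ and its neighbours are $-$ throughout $[t',t'']$, and there $|\lambda_x/\beta-u|=|a_x-\bar a|\le2\delta$. Finitely many such intervals cover $J$. ∎

## 3. Waiting: proof of Proposition 2

### Step 1. Domination by a growth process

A *spark* is an up-mark of level $-a$ in $[t',t'']$. A spark at $x$ is *alive* until the next down-mark of level $a$ at $x$. It is *harmless* if all of the following hold:

- its life ends before $t''$;
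- its life lasts less than $\beta^{-2}$;
- no other up-mark of level $2-a$ occurs in $B(x,2)$ during its life.

Two harmless sparks within distance $2$ are never alive together.

Lifetimes are exponential with rate $e^{\beta a}$. So the expected number of sparks at $x$ that are not harmless is at most
$$Ce^{-\beta a}\big(\min(1,e^{\beta(2-2a)})+e^{-\beta a}\big)=C\big(e^{-\beta\Gamma(a)}+e^{-2\beta a}\big).$$
By (1), the sites carrying such sparks form a rare set. Choose a rare set $R$ containing them, and a constant $C_0$, with $A\subset R^{+C_0D}$ whp. We work on this event.

Call a site *free* if it is within distance $1$ of a site that has a spark at some time in $[t',t'']$. Define an increasing set $G_t$, started from $R^{+C_0D}$ at time $t'$, by adding sites one at a time:

- a free site joins as soon as it has a neighbour in $G$;
- any site with $k\ge1$ neighbours in $G$ joins at an up-mark of level $2k-a$.

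*Every $+$ site outside $G_t$ carries a live spark.* We prove this by induction over the marks. Note that all sparks outside $G$ are harmless. The statement could first fail in two ways.

First, a site $x$ could flip up, at a mark that is not a spark, without joining $G$. Since $a_x\ge a$, the mark has level $2k_x-a$, so $k_x\ge1$. If all $+$ neighbours of $x$ were in $G$, then $x$ would join. So one of them carries a live spark. Hence $x$ is free, and therefore has no neighbour in $G$. All its $+$ neighbours then carry live harmless sparks, which forces $k_x=1$. The mark thus has level $2-a$, contradicting harmlessness.

Second, a spark at $x\notin G$ could die and leave $x$ positive. But $x$ is free, so it has no neighbour in $G$, and none of its neighbours carries a live spark. Thus $k_x=0$, and the down-mark of level $a$ sets $\sigma_x=-1$. This proves the statement.

Whp no site has more than $\beta$ sparks. So conclusions 1–3 hold with $\hat A=A\cup G_{t''}$. It remains to show that $G_{t''}$ is $D$-sparse. If $c\le c_d$, it is empty whp by (R3). Assume from now on that $c>c_d$. Then $n/L$ is exponentially large, and $a_*=2$ exactly when $d\ge3$.

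### Step 2. Separating the defects

Start with the cubes $B(x,C_0D)$, $x\in R$. Repeatedly replace two boxes at distance at most $4D$ by their bounding box. A box formed from $j$ cubes has diameter at most $j(2C_0+4)D$.

On the event in (R2), no box is formed from more than $M$ cubes. Indeed, the first such box would be formed from at most $2M$ cubes, and so would have diameter less than $\beta L$. We end with boxes of diameter $O(D)$, each meeting $R$, at mutual distances greater than $4D$.

It now suffices to show that whp, for every box $F$ of diameter at most $CD$, the growth started from $F$ alone stays in $F^{+D}$. The growths from our boxes then do not interact. The growth rule is monotone, so $G_{t''}$ lies in their union.

### Step 3. Growth from one box

Stop the growth when it first leaves $F^{+D}$. Divide $[t',t'']$ into slots of length $\Delta$, the last possibly shorter. Choose $\Delta$ and a width $w$ as follows:
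$$\Delta=\beta^{-3}e^{-\beta v(a)},\quad w=\lfloor e^\beta\rfloor\quad(d\le2);\qquad \Delta=t''-t',\quad w=\lceil\beta D\rceil\quad(d\ge3).$$
We show that in each slot the maximal height (last coordinate) of the growing set increases by less than $m$. By symmetry the same holds in all $2d$ directions. This suffices, because $m$ times the number of slots is $o(D)$. For $d\le2$ this uses $v(a)<v(a_*)=\ell$.

Call a site *special* for a slot if it is free or has an up-mark of level $2-a$ in that slot. A site that is not special needs two neighbours in $G$ to join during the slot.

A *slab* is a translate of $[-w,w]^{d-1}\times[1,m]$. The expected number of special sites in a slab is at most
$$Cmw^{d-1}\big(e^{-\beta a}+\Delta e^{\beta(2-a)}\big)=o(1).$$
By (P1), outside a negligible event, every slab has fewer than $m$ special sites in every slot. Each slab then has a horizontal layer with no special site.

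Let $H$ be the maximal height at the start of a slot.

*Case $d\ne2$.* Take a slab at heights $H+1,\dots,H+m$ that covers the whole width of $F^{+(D+1)}$. The first site to join in its layer without special sites would have only one neighbour in $G$, the one below. So that layer is not entered.

*Case $d=2$.* Suppose height $H+m$ is first reached during the slot, at $(i,H+m)$. Consider the growth up to and including this addition. Choose a row $j$ without special sites in the slab $[i-w,i+w]\times[H+1,H+m]$. Define the columns $U_l=\{l\}\times[j,H+m]$ for $|l-i|\le w$.

The first site to join in a column has no upper neighbour in $G$. It can have a lower neighbour in $G$ only if it is in row $j$, and then it needs a second neighbour. In either case it has a horizontal neighbour in $G$.

So, starting from $U_i$, we can step repeatedly to an adjacent column that was entered earlier, until we reach $U_{i-w}$ or $U_{i+w}$. This walk cannot turn back. Say that $U_{i-w},\dots,U_i$ were entered in this order.

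For $i-w<l<i$, the first site of $U_l$ has neither its right nor its upper neighbour in $G$ when it joins. It is therefore free, or it uses a mark of level $4-a$. Fewer than $m$ columns contain a free site. Hence some $k=\lfloor w/(2m)\rfloor$ consecutive columns carry time-ordered marks of level $4-a$ in the slot.

By (P2), for given columns and a given slot, this has probability at most
$$(6me^{\beta(4-a)}\Delta/k)^k\le(C/\beta)^k.$$
This is negligible. A union bound over positions and slots completes the proof. ∎

## 4. Growth and nucleation with a constant barrier

For a cube $Q$ and a constant $b$, the *$(Q,b)$-dynamics* $\xi$ uses the same marks as $\sigma$, has all barriers equal to $b$, and has its spins outside $Q$ frozen at $-$. It is a monotone Markov chain that depends only on the marks in $Q$. The update rule gives the following.

**Comparison.** If $a_x\le b$ on $Q$ during a time interval, and $\sigma\ge\xi$ at its start, then $\sigma\ge\xi$ throughout the interval.

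We say that a process *covers* a set when all sites of the set are $+$ simultaneously. Put
$$\theta(b,r)=\beta^{d+1}\big(e^{\beta(b-2)}+re^{-\beta v(b)}\big).$$

**Lemma 4 (growth).** *Fix $b$. Let $Q$ be a cube of radius $r$, and let $F'\subset Q$ be a cube of side at most $e^\beta$. In each of the following cases, the $(Q,b)$-dynamics started with $F\subset Q$ positive covers $F'$ within time $\theta$ with probability at least $1/2$.*

*(a) $0<b<2$, $F$ is a pair of neighbours, and $\theta=\theta(b,r)\le1$.*

*(b) $d\ge3$, $F$ is a cube of radius $\rho=\lceil e^{\varepsilon\beta}\rceil$ with $0<\varepsilon<1/2$, $b<2+\varepsilon/4$, $r\le2e^{4\beta/3}$, and $\theta=\rho^{-1/2}$.*

**Proof.** Put $\mu_k=e^{\beta(2k-b)}$ and $q=\min(d-1,2)$. We define a set $S$, initially $F$, driven by the up-marks. We then show that $S$ is likely to consist of $+$ sites. Call a box *balanced* if its side lengths differ by at most one.

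*Filling a face.* Let $U$ be a balanced $j$-dimensional box, $0\le j<d$, each site of which has $d-j$ neighbours in $S$. Wait for an up-mark of level $2(d-j)-b$ in $U$, and add its site to $S$. Then enlarge this one-site box within $U$, one face at a time, always lengthening a shortest incomplete side. The box stays balanced. Each new face is a balanced $(j-1)$-dimensional box whose sites have $d-j+1$ neighbours in $S$. Fill it recursively.

Let $f_j(i)$ be the largest mean filling time over boxes $U$ with longest side $i$, with $f_0\equiv1/\mu_d$. Then
$$f_j(i)\le\frac{C}{i^j\mu_{d-j}}+C\sum_{l\le i}f_{j-1}(l).$$
For $i\le e^\beta$ we have $\mu_{k+1}\ge i^2\mu_k$ and $\sum_{l\le i}1/l\le2\beta$. Induction on $j$ gives
$$f_j(i)\le C\beta^j\,i^{-\min(j,2)}/\mu_{d-j}.$$
In particular, adding a face to a balanced $d$-dimensional box of side $i\le e^\beta$ takes mean time at most $C\beta^{d-1}i^{-q}/\mu_1$.

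*Reaching $F'$.* By adding faces, grow $F$ inside $Q$, through balanced boxes, to a cube of side $w=\min(\lfloor e^\beta\rfloor,2r+1)$. Then translate this cube inside $Q$ until it contains $F'$. Each translation step adds a face and removes the opposite face from $S$. At most $2dr$ steps are needed, and none if $w=2r+1$.

If $i_0$ is the shortest side of $F$, the total mean time is at most
$$C\beta^{d-1}\mu_1^{-1}\Big(\sum_{i=i_0}^wi^{-q}+re^{-q\beta}\Big).$$
In case (a) this is at most $C\theta/\beta$. In case (b) it is at most $C\beta^{d-1}\rho^{-3/4}$. Both are $o(\theta)$, so the construction ends by time $\theta$ whp.

*Backward flips.* The set $S$ stays positive unless a site of $S$ with $k$ neighbours in $S$ receives a down-mark of level $b-2k$. At such a site this happens at rate $1/\mu_k$.

At all times $S$ is a union of at most $d+1$ balanced boxes, of dimensions $d,d-1,\dots$. A site of the $j$-dimensional box has $d-j$ neighbours in the preceding boxes. Unless it is a corner, it also has at least $j+1$ neighbours in its own box. Thus all but $C$ sites of $S$ have at least $d+1$ neighbours in $S$, and every site of $S$ has at least one.

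The total failure rate is therefore at most $C/\mu_1+Ce^{d\beta}/\mu_{d+1}\le C/\mu_1$. In both cases $\theta/\mu_1\to0$. ∎

**Lemma 5 (nucleation).** *Fix $0<b<2$. Let $Q$ and $F'$ be as in Lemma 4, with $r\ge1$, $|Q|\le e^{\beta b}$ and $\theta(b,r)\le1/(2\beta)$. The $(Q,b)$-dynamics started from all $-$ covers $F'$ within time $1/\beta$ with probability at least $|Q|e^{-\beta\Gamma(b)}/(C\beta)$.*

**Proof.** An up-mark of level $-b$ occurs in $Q$ within time $1/(4\beta)$ with probability at least $|Q|e^{-\beta b}/(8\beta)$. It makes its site $x$ positive.

Fix a neighbour of $x$ in $Q$. Consider the event that it receives an up-mark of level $2-b$ within a further time $1/(4\beta)$, and before $x$ receives a down-mark of level $b$. This has probability at least $\frac13\min(1,e^{\beta(2-2b)})$, and it produces a positive pair. Apply the strong Markov property and Lemma 4(a). ∎

## 5. Reversal: proof of Proposition 3

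By symmetry assume that $s$ changes from $-$ to $+$ at $t_*$. Put
$$t_-=t_*-\eta,\qquad t_+=t_*+3\eta,\qquad W=[t_-,t_+],$$
$$\delta=\tfrac14a_*(1-e^{-\alpha\eta}),\qquad b=a_*+\kappa,\qquad a'=a_*-2\delta .$$
Let $A_0=A_\delta(t_-)$. The Lipschitz bounds give, for $x\notin A_0$,
$$|a_x-a_*|\le\kappa\ \text{ on }W,\qquad |a_x(t_+)-\bar a(t_+)|\le\kappa.\tag{3}$$
So we only need to show that the set of sites that are $-$ at time $t_+$ is $D$-sparse.

A better bound holds where little has happened. Suppose that $x\notin A_0$, that $t\in[t_*+\eta,t_+]$, and that each neighbour of $x$ has been $+$ for total time $o(1)$ during $[t_-,t]$. Then (2) gives
$$a_x(t)\le a_*e^{-\alpha\eta}+\delta+o(1)\le a'<a_*.\tag{4}$$

By (1), for small $\eta$ we have $b<2d$ and $4d-b>c_*$. The sites with a down-mark of level $b-4d$ in $W$ therefore form a rare set. Let $A$ be its union with $A_0$, so that $A$ is $D$-sparse. Call a set *clean* if it is disjoint from $A$.

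Put $\rho=m$ if $a_*<2$, and $\rho=D$ if $a_*=2$. Let $\tau_x$ be the first time in $W$ at which $\sigma$ covers $B(x,2\rho)$, with $\tau_x=t_+$ if there is none.

**Lemma 6 (persistence).** *Whp, whenever $B(x,2\rho)$ is clean and $\tau_x<t_+$, the cube $B(x,\rho)$ stays positive on $[\tau_x,t_+]$.*

**Proof.** Suppose $z\in B(x,\rho)$ flips down in this interval. For $1\le j\le m$, consider the first site of $B(z,j)$ to flip down after $\tau_x$. It has at least $d$ positive neighbours. It cannot have $2d$, by cleanness, so it lies on the boundary of $B(z,j)$.

Thus $m$ distinct sites of $B(z,m)$ have down-marks of level $b-2d<0$ in $W$. By (P1), this has negligible probability. ∎

**Lemma 7 (spreading).** *Fix $b'$. Whp the following holds for all $x$, all $y\in B(x,r)$, and all integers $r\in[2\rho,L]$ for which Lemma 4 applies with barrier $b'$, radius $2r$, some $F\subset B(x,\rho)$ and time $\theta$. If $B(x,2r)$ is clean, and its barriers are at most $b'$ during $[\tau_x,\tau_x+\beta^3\theta]\cap W$, then*
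$$\tau_y\le\tau_x+\beta^3\theta .$$

**Proof.** Cut $W$ into slots of length $\theta$. At the beginning of each slot, restart the $(B(x,2r),b')$-dynamics with exactly $B(x,\rho)$ positive. Call the slot successful if this dynamics covers $B(y,2\rho)$ during it.

Slots are successful independently, each with probability at least $1/2$. Outside a negligible event, for all $x,y,r$, any $\lceil\beta^2\rceil$ consecutive slots include a successful one.

If $\tau_x+\beta^3\theta\ge t_+$ there is nothing to prove. Otherwise $[\tau_x,\tau_x+\beta^3\theta]$ contains a successful slot. By Lemma 6, $B(x,\rho)$ is positive for $\sigma$ at its start. Comparison gives the result. ∎

### 5.1. The case $a_*<2$

The bound (3) is too weak to carry a droplet over distance $L$. We use it to synchronize a shorter distance $r_0$, and this makes the better bound (4) available.

Take $\eta$ so small that $3\kappa<\min(2-a_*,\ell)$, and put
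$$r_0=\lfloor Le^{-2\kappa\beta}\rfloor,\qquad\Theta=\beta^3\theta(b,8r_0),\qquad\Theta'=\beta^3\theta(a',2r_0).$$
Since $\ell\le v(a_*)$,
$$\Theta\le C\beta^{d+4}\big(e^{\beta(b-2)}+e^{-\kappa\beta}\big)\to0,\qquad \frac L{r_0}\Theta'\le C\beta^{d+4}\big(e^{\beta(2\kappa+a'-2)}+e^{-2\delta\beta}\big)\to0.\tag{5}$$

**Step 1.** *Whp every $z$ with $B(z,2\rho)\cap A_0=\emptyset$ is $+$ for total time at most $1/\beta$ in $[t_-,\tau_z]$.*

Condition on the history up to $t_-$, which determines $A_0$. Fix a neighbour $z'$ of $z$, and let $\theta=\theta(b,2\rho)$, which is exponentially small. Let $S_1$ be the first time from $t_-$ on at which $z$ and $z'$ are both $+$. Let $S_{j+1}$ be the first such time from $S_j+\theta$ on.

On $\{S_j<\tau_z\}$, Lemma 4(a), (3) and comparison show that $\tau_z\le S_j+\theta$ with conditional probability at least $1/2$. So, outside a negligible event, at most $\beta^2$ of the $S_j$ precede $\tau_z$.

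Consider one of the waiting periods $[t_-,S_1)$ or $[S_j+\theta,S_{j+1})$, restricted to $W$. Whenever $z$ is $+$ in this period, $z'$ is $-$ and flips at rate at least $e^{\beta(2-b)}$. That flip ends the period. Hence the time that $z$ spends $+$ in the period exceeds $\beta^2e^{\beta(b-2)}$ with probability at most $e^{-\beta^2}$.

Outside a negligible event, the total time is thus at most $C\beta^2(\theta+\beta^2e^{\beta(b-2)})\le1/\beta$.

**Step 2.** Work on the events of Step 1 and Lemmas 6 and 7. Let $x$ be any site with $B(x,2L)$ clean, and let $y\in B(x,L)$. Lemma 7 with barrier $b$ and $r=4r_0$, used in both directions, gives
$$|\tau_z-\tau_y|\le\Theta\qquad\text{for }z\in B(y,4r_0).\tag{6}$$
By Step 1, each such $z$ is $+$ for time at most $1/\beta+\Theta+\Theta'=o(1)$ between $t_-$ and $\tau_y+\Theta'$. By (4),
$$a_z(t)\le a'\qquad\text{for }z\in B(y,2r_0)\text{ and }t_*+\eta\le t\le\min(\tau_y+\Theta',t_+).\tag{7}$$
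It follows that
$$\tau_z\le\max(\tau_y,\,t_*+2\eta)+\Theta'\qquad\text{for }z\in B(y,r_0).\tag{8}$$
Indeed, if $\tau_y<t_*+\eta$, this follows from (6). Otherwise it follows from (7) and Lemma 7 with barrier $a'$.

**Step 3.** The cube $B(x,L)$ contains at least $(L/(C\beta))^d$ disjoint cubes $B(y,2\rho)$. In each, run the $(B(y,2\rho),a')$-dynamics from all $-$, starting at time $t_*+\eta$. These processes are independent.

Since $\Gamma(a')<c_*$, the quantity $L^de^{-\beta\Gamma(a')}$ is exponentially large. By Lemma 5, outside a negligible event, for every $x$ one of these processes covers its cube within time $1/\beta$.

Its centre $y$ satisfies $\tau_y\le t_*+2\eta$. Otherwise (7) and comparison would give $\tau_y\le t_*+\eta+1/\beta$, a contradiction.

Join $y$ to $x$ within $B(x,L)$ by at most $\lceil L/r_0\rceil$ steps of length at most $r_0$. By (8) and (5),
$$\tau_x\le t_*+2\eta+\lceil L/r_0\rceil\Theta'<t_+ .$$
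Lemma 6 gives $\sigma_x(t_+)=+1$. So whp all sites that are $-$ at time $t_+$ lie in $A^{+2L}$, which is $L$-sparse. This proves Proposition 3 when $a_*<2$.

### 5.2. The case $a_*=2$

Now $d\ge3$, $L^d=e^{4\beta+o(\beta)}$ and $\rho=\lceil e^{\varepsilon\beta}\rceil$. Small droplets may stall, so Step 1 above is no longer available. Lemma 8 replaces it.

Take $\eta$ so small that $\kappa<\varepsilon/4$, and put
$$w=4\rho^{3d},\qquad r_1=w^{d+3},\qquad I=[t_-,t_*+\eta],\qquad Q_y=B(y,3r_1).$$
The upper bound on $\varepsilon$ in the definition of a scale gives $|Q_y|\le e^{\beta/10}$.

**Lemma 8.** *There is an event $E_y$, determined by the marks in $Q_y\times I$ and of probability tending to one, with the following property. If $E_y$ occurs and $Q_y$ is clean, then at least one of the following holds:*

*(i) all sites of $B(y,r_1+1)$ are $-$ throughout $[t_-,t_*+\eta-1/\beta]$;*

*(ii) $\tau_z\le t_*+\eta$ for some $z\in Q_y$.*

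**Proof.** Call a mark of either type *slow* if it has level $\kappa$. Let $E_y$ be the event that the following hold in $Q_y\times I$.

- **(E1)** There is no mark of level $-1$.
- **(E2)** No two slow marks occur within time $e^{-\beta/2}$ of each other.
- **(E3)** Every site has an up-mark of level $2-\kappa$ in every time interval of length $e^{-\beta}$. Every lattice segment of $\rho^3$ sites has an up-mark of level $-\kappa$ in every time interval of length $\rho^{-2}$.
- **(E4)** There is no time-ordered sequence of $w/4$ slow marks with consecutive sites adjacent. There is no time-ordered sequence of $w^{d+1}$ slow marks with consecutive sites at distance at most $w+1$.

Conditions (E1) and (E2) fail with probabilities at most $C|Q_y|e^{-\beta}$ and $C|Q_y|^2e^{2\kappa\beta-\beta/2}$. For (E3), cut $I$ into intervals of half the stated length; the relevant Poisson means are exponentially large. By (P2), each part of (E4) fails with probability at most $|Q_y|(Ce^{\kappa\beta}/w)^{k}$, where $k$ is the length of the sequence. Hence $\mathbb P(E_y)\to1$.

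Assume that $E_y$ occurs and $Q_y$ is clean. Then all spins in $Q_y$ are $-$ at time $t_-$. By (3) and (E1), in $Q_y\times I$:

- a site can flip up only if it has at least one $+$ neighbour;
- a site can flip down only if it has at most one $+$ neighbour.

Call a flip *slow* if the site has exactly one $+$ neighbour. Such a flip uses a slow mark.

Suppose (i) fails, so that some site of $B(y,r_1+1)$ is $+$ at a time $t\le t_*+\eta-1/\beta$. We deduce (ii).

*A long positive path exists.* We claim that at some time in $[t_-,t]$ the cube $Q_y$ contains a self-avoiding path of $w$ positive sites. Suppose not.

Let $x$ be $+$ at a time $t'\in[t_-,t]$, with $B(x,w+1)\subset Q_y$. Then a slow flip occurred in $B(x,w)$ during $[t_-,t']$. Otherwise, only isolated $+$ sites flip down in this cube, and every upward flip is next to a $+$ site. By induction over flips, every $+$ site of the cube is then joined to its boundary by a positive path. The path from $x$ would have more than $w$ sites.

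The site making that slow flip has a $+$ neighbour just before the flip. Repeat the argument from this neighbour, and so on. Since $(w+1)(w^{d+1}+1)\le r_1$, we can do this $w^{d+1}$ times without leaving $Q_y$. This contradicts (E4) and proves the claim.

*The path produces a long box.* Call a site *permanent* once it stays $+$ until the end of $I$. The path can be eroded only from its ends, by successive slow flips. By (E4), fewer than $w/4$ sites are lost at each end. So a connected set of $w/2$ sites is permanent.

By (E3), a site of $Q_y$ with two permanent neighbours becomes permanent within time $e^{-\beta}$. Under this rule, a box and one site adjacent to it fill their bounding box. By induction, so does any connected set. Hence the bounding box of a connected permanent subset of $Q_y$ becomes permanent within time $|Q_y|e^{-\beta}$.

We obtain a permanent box with at least $\rho^{3d}$ sites. One of its sides therefore has length at least $\rho^3$.

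*The box thickens.* Consider a new layer in $Q_y$ along a face parallel to the long side. Within time $\rho^{-2}$, some site $z$ of this layer receives an up-mark of level $-\kappa$, and is then $+$. That mark is slow, and $z$ has a permanent neighbour. So by (E2), $z$ stays $+$ for time $e^{-\beta/2}$.

Within time $e^{-\beta}$, a neighbour $z'$ of $z$ in the layer is also $+$, by (E3). Now each of $z,z'$ has two $+$ neighbours: the other one, and a site of the box. Neither can be the first to flip down, so both are permanent. The whole layer then fills.

Each layer thus takes time at most $2\rho^{-2}$. After at most $4\rho(d-1)$ layers, the box contains a cube of radius $2\rho$. The total time is $O(1/\rho)<1/\beta$, which gives (ii). ∎

**Nucleation.** Let $N_y$ be the event that the $(B(y,r_1),a')$-dynamics, started from all $-$ at time $t_*+\eta$, covers $B(y,2\rho)$ within time $1/\beta$. It is independent of $E_y$. By Lemma 5,
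$$\mathbb P(E_y\cap N_y)\ge r_1^d\,e^{-\beta\Gamma(a')}/(C\beta).$$

If $E_y\cap N_y$ occurs and $Q_y$ is clean, then $\tau_z\le t_*+2\eta$ for some $z\in Q_y$. In case (ii) this is immediate. In case (i), the bound (4) holds on $B(y,r_1)$ during $[t_*+\eta,t_*+\eta+1/\beta]$, and comparison applies.

A cube of radius $L/\beta$ contains at least $(L/(C\beta r_1))^d$ disjoint cubes $Q_y$, and their events are independent. Since $\Gamma(a')<4$, the probability that none of them occurs is negligible. Therefore, whp,
$$\text{every clean cube of radius }L/\beta\text{ contains a site }z\text{ with }\tau_z\le t_*+2\eta.\tag{9}$$

**Spreading between the defects.** Whp $A\subset R^{+C_0\rho}$, for a constant $C_0$ and a rare set $R$ satisfying (R2). Put $\varphi=1/(10M)$. Let $x$ be any site with $\operatorname{dist}(x,R)>C_1\rho$, where $C_1$ is a large constant depending on $C_0$ and $M$.

There is a vector $\mathbf e=(1,p,0,\dots,0)$, with $p\in[0,1]$, such that
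$$\operatorname{dist}(x+\nu\mathbf e,R)>\varphi\nu\qquad\text{for }0<\nu\le L/2 .$$
Indeed, if $|z-x-\nu\mathbf e|\le\varphi\nu$, then $z\in B(x,L)$ and $p$ is within $4\varphi$ of $(z_2-x_2)/(z_1-x_1)$. So the points of $R$ exclude a set of values of $p$ of measure at most $8\varphi M<1$.

For $0\le\nu\le L/2$ we then have
$$\operatorname{dist}(x+\nu\mathbf e,R)\ge\max(\varphi\nu,\;C_1\rho-\nu)\ge\tfrac\varphi3(\nu+C_1\rho).$$
Let $y(\nu)$ be a lattice point nearest to $x+\nu\mathbf e$, and put $r(\nu)=\lfloor\varphi(\nu+C_1\rho)/20\rfloor$. For $C_1$ large, $2\rho\le r(\nu)\le L$ and the cube $B(y(\nu),4r(\nu))$ is clean.

By (9), some $z\in B(y(L/2),L/\beta)$ has $\tau_z\le t_*+2\eta$. Step from $z$ to $y(L/2)$, and then repeatedly from $y(\nu)$ to $y(\max(0,\nu-r(\nu)/2))$. The quantity $\nu+C_1\rho$ decreases geometrically, so we reach $x$ in $O(\beta)$ steps.

By (3) and Lemma 4(b), Lemma 7 applies to each step with barrier $b$ and $\theta=\rho^{-1/2}$. Hence
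$$\tau_x\le t_*+2\eta+C\beta^4\rho^{-1/2}<t_+ ,$$
and Lemma 6 gives $\sigma_x(t_+)=+1$.

So whp all sites that are $-$ at time $t_+$ lie in $R^{+C_1D}$. This completes the proof of Proposition 3, and hence of Theorem 1. ∎

## References

[1] M. Aizenman and J. L. Lebowitz, Metastability effects in bootstrap percolation, *J. Phys. A* 21 (1988), 3801–3813.

[2] R. Cerf, P. Dai Pra, M. Formentin and D. Tovazzi, Rhythmic behavior of an Ising model with dissipation at low temperature, *ALEA Lat. Am. J. Probab. Math. Stat.* 18 (2021), 439–467. arXiv:2002.08244.

[3] R. Cerf and F. Manzo, Nucleation and growth for the Ising model in $d$ dimensions at very low temperatures, *Ann. Probab.* 41 (2013), 3697–3785.

[4] P. Dai Pra, M. Fischer and D. Regoli, A Curie–Weiss model with dissipation, *J. Stat. Phys.* 152 (2013), 37–53.

[5] P. Dehghanpour and R. H. Schonmann, Metropolis dynamics relaxation via nucleation and growth, *Comm. Math. Phys.* 188 (1997), 89–119.

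[6] H. Kesten and R. H. Schonmann, On some growth models with a small parameter, *Probab. Theory Related Fields* 101 (1995), 435–468.
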